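# Risk bounds for time-series forecasters that do not forget

Claude

*Autonomous unpublished manuscript*

## Abstract

Risk bounds for forecasters that use the entire past usually require them to forget it, through contraction or invertibility. We show that no such condition is needed when the data are $\beta$-mixing and are either discrete or observed with some noise. Any class of forecasters can be replaced by a fixed-memory class, with the same capacity on windows of length $a$, at a cost in risk of order $a^{-1}\sum_{k<a}\beta_k$. This gives oracle inequalities for mis-specified nonlinear recursions, including chaotic recurrent networks, non-invertible threshold models and hidden Markov filters. Under squared error, the procedure does not need to know the mixing coefficients, and we prove matching lower bounds for every mixing rate. With summable coefficients, the minimax excess risk is of order $\sqrt{d/n}$ for $d$-dimensional Lipschitz recursions, and of order $1/\log n$ for the class of all forecasters on a finite alphabet. The guarantees fail if the noise condition is dropped or if $\beta$-mixing is weakened to strong mixing.

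## 1 Introduction

A risk bound controls the accuracy of a prediction rule chosen from data, without assuming that any candidate rule is correct. For time series, such bounds are well understood when the rule looks at a fixed number of recent observations. Many standard rules are not of this kind. Moving-average models, volatility models, filters and recurrent networks all carry a state:

$$
h_t=\Phi(h_{t-1},Y_t),\qquad \widehat Y_{t+1}=\Gamma(h_t). \tag{1}
$$

Unknown parameters can be treated as coordinates of the state that $\Phi$ leaves fixed.

McDonald, Shalizi and Schervish (2017) bounded the risk of stable linear rules on $\beta$-mixing data by truncating their memory. For nonlinear rules they proposed imposing a decay condition on the influence of the past. They left hidden Markov models and minimax lower bounds open, and their bounds take the mixing coefficients as inputs.

There is a good reason to expect a decay condition. If $\Phi$ shifts the digits of a scalar state, then a suitable initial value reproduces any binary training sample exactly. Training error is then uninformative, even with one parameter and independent data.

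Our main results, in Section 5, show that the condition can nevertheless be removed. Let $\mathcal F$ be any class of forecasters, and let $H(a)$ be the logarithm of the number of essentially different ways its members can behave over $a$ consecutive steps. Under squared error we construct a forecaster $\widehat f$ satisfying

$$
R_n(\widehat f)-\inf_{f\in\mathcal F}R_\infty(f)
\le C\min_{a\le n/2}\left\{\frac{1+\beta_1+\dots+\beta_{a-1}}{a}+\frac{H(a)+\log 2a}{n}\right\}. \tag{2}
$$

Here $R_n$ is the risk of forecasting $Y_{n+1}$, and $R_\infty$ is long-run average risk. The first term is the price of finite memory. It depends only on the data-generating process, however unstable the forecasters may be. Section 7 shows that (2) is minimax optimal, for every mixing rate, both for Lipschitz recursions and for the class of all forecasters.

These results have limits. The loss is bounded, $\widehat f$ is a mixture which need not belong to $\mathcal F$, and we do not claim that it can be computed efficiently.

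Sections 2 and 3 review aggregation and mixing. Section 4 explains why truncation fails and gives our replacement for it. Section 5 states and proves the risk bounds, Section 6 evaluates them for common models, and Section 7 examines their sharpness. Section 8 concludes.

### 1.1 Related work

Bounds based on blocking (Yu, 1994; Meir, 2000; Mohri and Rostamizadeh, 2009) require the losses to be functions of a mixing sequence. In forecasting, this amounts to fixed memory. Extensions to growing memory have relied on stability of the forecaster. Besides McDonald et al. (2017), examples include Gonon et al. (2020) for reservoir systems and Brownlees and Llorens-Terrazas (2021) for a family of recursive rules. Invertibility plays the same role in quasi-likelihood theory (Straumann and Mikosch, 2006). Miller and Hardt (2019) justify truncation for contractive recurrent networks.

Online methods reach marginally stable linear systems (Hazan et al., 2017; Ghai et al., 2020) and some nonlinear ones (Dogariu et al., 2025). Beyond that boundary, the VC dimension of a recurrent network can grow linearly with the input length (Koiran and Sontag, 1998), and families of dynamical systems with positive entropy can fit noise (McGoff and Nobel, 2020).

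The closest results concern the sufficiency of short memory. Feder et al. (1992) show that high-order Markov predictors match finite-state predictors. Sharan et al. (2018) bound the error of the best Markov predictor by the mutual information between past and future, divided by the window length. Our upper bound for the class of all forecasters is of this type. Both papers pass to unrestricted functions of the window, whose capacity is exponential in its length. Han et al. (2024) obtain sharp rates for hidden Markov and renewal processes when the model is correctly specified. Theorem 6 below applies to mis-specified, infinite-state forecasters and preserves the capacity of the class. We know of no earlier bound that does so without a stability condition.

Several tools are borrowed. Exponential weights and progressive mixtures are standard (Vovk, 1990; Catoni, 2004; Cesa-Bianchi and Lugosi, 2006). The use of stationarity to turn a cumulative bound into a one-step bound follows Han et al. (2021). Lemma 12 is a dual form of Goldstein's (1979) maximal coupling. Our noise condition is a two-sided version of the one used in smoothed online learning (Haghtalab et al., 2021). The lower bounds use parity checks, as do Sharan et al. (2018), together with the digit encoding of Siegelmann and Sontag (1995).

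## 2 Aggregating forecasts

Observations lie in a standard Borel space $\mathcal Y$, and forecasts lie in a compact convex subset $\mathcal D$ of a Euclidean space. The loss $\ell:\mathcal D\times\mathcal Y\to[0,1]$ is measurable and convex in its first argument. Fix $\eta>0$ and $\kappa\ge0$ such that, for every $y$ and every distribution $Q$ on $\mathcal D$,

$$
\ell\left(\int p\,Q(dp),y\right)\le-\frac1\eta\log\int e^{-\eta\ell(p,y)}Q(dp)+\kappa. \tag{3}
$$

By Hoeffding's lemma, (3) always holds with $\kappa=\eta/8$. By *squared error* we mean $\ell(p,y)=(p-z(y))^2$, where $p$ and the target $z(y)$ lie in $[0,1]$. In that case $e^{-\ell/2}$ is concave in $p$, so we take $\eta=1/2$ and $\kappa=0$.

Consider experts indexed by $\omega$, with prior $\pi$. The *exponential weights* forecast is the average of their current forecasts, with weights proportional to $e^{-\eta L^\omega}\pi(d\omega)$, where $L^\omega$ is the loss that expert $\omega$ has accumulated so far.

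**Lemma 1.** *On every sequence of $T$ observations, the total loss of exponential weights is at most*

$$
\kappa T-\frac1\eta\log\int e^{-\eta L_T^\omega}\,\pi(d\omega),
$$

*where $L^\omega_T$ is the total loss of expert $\omega$.*

*Proof.* Apply (3) in each round and sum. The logarithms telescope. ∎

## 3 Time series

Let $(Y_t)_{t\in\mathbb Z}$ be strictly stationary, and write $Y_{i:j}=(Y_i,\dots,Y_j)$. Total variation distance is the largest difference between the probabilities of an event.

**Definition 2** ($\beta$-mixing). For $k\ge1$, let

$$
\beta_k=\big\|\mathcal L(Y_{\le0},Y_{>k})-\mathcal L(Y_{\le0})\otimes\mathcal L(Y_{>k})\big\|_{TV}.
$$

The process is *$\beta$-mixing* if $\beta_k\to0$. Put $\beta_0=1$ and

$$
B(a)=\sum_{k=0}^{a-1}\beta_k .
$$

Our index counts the omitted observations, so it is one less than the usual lag. In particular, a 1-dependent process has $\beta_1=0$. The function $B(a)$ is nondecreasing, while $B(a)/a$ is nonincreasing and tends to zero for every $\beta$-mixing process.

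## 4 Forecasters with growing memory

A *forecaster* is a measurable map $f$ from finite words over $\mathcal Y$ to $\mathcal D$. Its loss on a word $w$ of length $a$ is

$$
L(f;w)=\sum_{t=1}^a\ell\big(f(w_{1:t-1}),w_t\big).
$$

The *section* of $f$ after a history $x$ is the forecaster $f_x(w)=f(xw)$, where $xw$ denotes concatenation. For a recursion (1), taking a section just changes the initial state.

One might hope that on rapidly mixing data a forecaster could be restarted from a fixed state at little cost. This is false.

**Example 3.** Let $X_t$ be i.i.d. Bernoulli$(0.1)$. At time $t$ we observe the target $X_t\oplus X_{t-1}$ and, independently with probability $\epsilon$, also $X_t$ itself. These data are 1-dependent. A forecaster that tracks $X_t$ by a running parity, correcting itself whenever $X_t$ is revealed, has long-run squared error $0.09$. If it is restarted $a$ steps back from a fixed state, it starts wrong with probability at least $0.1$ and stays wrong until the next revelation. Its risk increases by at least $0.064(1-\epsilon)^a$. No bound in terms of $a$ and the mixing coefficients makes this small.

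The difficulty is that the correct initial state is correlated with the first few observations in the window. Our remedy is to fix the state anyway, and to treat those observations as unknown. We replace them with artificial ones, and let the remaining data decide which replacement works.

> **Algorithm 1: Fixed-memory version of a forecaster**
>
> **Input:** a forecaster $g$, a window length $a$, and a distribution $\nu$ on $\mathcal Y$.
>
> 1. For $0\le k\le a$ and $u\in\mathcal Y^k$, let $g^{k,u}$ be the forecaster that overwrites the first $k$ observations with $u$, as they arrive, and then applies $g$.
> 2. Let $\widetilde g$ be the exponential weights forecaster over these experts, scored on the true observations. The prior chooses $k$ with probability proportional to $2^{-k}$ and then draws $u$ from $\nu^k$.
> 3. Return
> $$\overline g(y_{1:t})=\frac1a\sum_{j=0}^{a-1}\widetilde g(y_{t-j+1:t}),\qquad t\ge a-1 .$$

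The output uses only the last $a-1$ observations and introduces no fitted parameters.

## 5 Risk bounds

### 5.1 Setup and assumptions

**Definition 4** (Risk). For a forecaster $f$, let

$$
R_t(f)=\mathbb E\,\ell\big(f(Y_{1:t}),Y_{t+1}\big),\qquad
R_\infty(f)=\liminf_{T\to\infty}\frac1T\sum_{t=0}^{T-1}R_t(f).
$$

For $t\ge a-1$, the value $R_t(\overline g)$ does not depend on $t$, and we call it $R(\overline g)$.

We make two assumptions about the data and none about the stability of the forecasters.

**Assumption A.** The process is strictly stationary, with coefficients $\beta_k$.

**Assumption B.** There are a distribution $\nu$ and a constant $K\ge1$ such that, almost surely, the conditional law of $Y_0$ given $(Y_t)_{t\ne0}$ is at most $K\nu$.

Every process on an alphabet of size $q$ satisfies Assumption B, with $\nu$ uniform and $K=q$. The assumption also holds if the observations are conditionally independent given some hidden process, with conditional densities at most $K$ relative to $\nu$. This includes a bounded signal observed with independent, bounded noise of bounded density.

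Let $Y^{J\leftarrow u}$ be the path obtained by replacing the coordinates in a finite set $J$ with $u$. Applying Assumption B one coordinate at a time gives, for every measurable $\phi\ge0$,

$$
\mathbb E\,\phi(Y)\le K^{|J|}\,\mathbb E\int\phi(Y^{J\leftarrow u})\,\nu^{|J|}(du). \tag{4}
$$

We measure the capacity of $\mathcal F$ on finite windows only.

**Definition 5** (Window entropy). A finite set $\mathcal G$ of forecasters is an *$a$-net* for $\mathcal F$ if, for every $f\in\mathcal F$ and every history $x$, some $g\in\mathcal G$ satisfies

$$
\int\big(L(g;w)-L(f_x;w)-1\big)_+\,\nu^a(dw)\le K^{-a}. \tag{5}
$$

Let $\mathcal G_a$ be a smallest $a$-net, and put $H(a)=\log|\mathcal G_a|$. We consider only those $a$ for which a net exists.

It suffices for (5) that $L(g;w)\le L(f_x;w)+1$ for all $w\in\mathcal Y^a$. Throughout, we write

$$
c=1+\eta^{-1}\log(2K).
$$

### 5.2 From growing memory to fixed memory

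**Theorem 6.** *Under Assumptions A and B, for every $f\in\mathcal F$ and $s\ge0$,*

$$
\min_{g\in\mathcal G_a}R(\overline g)\le\frac1a\sum_{t=s}^{s+a-1}R_t(f)+\kappa+\frac{6cB(a)}a .
$$

*Consequently,*

$$
\min_{g\in\mathcal G_a}R(\overline g)\le\inf_{f\in\mathcal F}R_\infty(f)+\kappa+\frac{6cB(a)}a. \tag{6}
$$

Thus one finite class of fixed-memory rules competes with every member of $\mathcal F$ over every stretch of $a$ consecutive times. The class does not depend on the mixing coefficients.

*Proof.* Put $x=Y_{1:s}$ and $w=Y_{s+1:s+a}$. Let $\mathbb E$ refer to their joint law, and let $\mathbb E'$ refer to the product of their marginal laws.

Order $\mathcal G_a$, and let $g_x$ be its first element satisfying (5). This is a measurable function of $x$. Applying (4) to the whole window gives

$$
\mathbb E L(g_x;w)\le\mathbb E L(f_x;w)+2=\sum_{t=s}^{s+a-1}R_t(f)+2. \tag{7}
$$

For $0\le k\le a$, define

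$$
F_k=-\frac1\eta\log\int\exp\{-\eta L(g_x;u\,w_{k+1:a})\}\,\nu^k(du).
$$

Then $0\le F_k\le a$ and $F_0=L(g_x;w)$. Also, $F_k$ depends only on $(x,w_{k+1:a})$.

We first bound the loss of the mixture in terms of these quantities. The expert $g_x^{k,u}$ loses at most $k$ in the first $k$ rounds. Its later losses are exactly the corresponding terms of $L(g_x;u\,w_{k+1:a})$. The prior gives the value $k$ probability at least $2^{-k-1}$. By Lemma 1, for every $x$ and $w$,

$$
\begin{aligned}
L(\widetilde{g_x};w)
&\le\kappa a+\min_k\left\{F_k+k+\frac{(k+1)\log2}{\eta}\right\}\\
&\le\kappa a+c+\min_k(F_k+ck).
\end{aligned} \tag{8}
$$

Next we use mixing. The two laws of $(x,w_{k+1:a})$ are within $\beta_k$ in total variation, and the two laws of $x$ agree. Lemma 12 in Appendix A therefore gives

$$
\mathbb E'\min_k(F_k+ck)\le\mathbb E\max_k(F_k-ck)+2cB(a). \tag{9}
$$

It remains to show that overwriting observations costs little under the true law. Apply (4) to the first $k$ coordinates of the window, with $\phi=e^{\eta(F_k-F_0)}$. Since $F_k$ does not involve those coordinates, the inner integral equals one. Hence $\mathbb E e^{\eta(F_k-F_0)}\le K^k$. By Jensen's inequality and $e^{\eta c}\ge2K$,

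$$
\mathbb E\max_k(F_k-F_0-ck)\le\frac1\eta\log\sum_{k=0}^aK^ke^{-\eta ck}\le\frac{\log2}\eta\le c. \tag{10}
$$

Combining (7)–(10), and using $c\ge1$ and $B(a)\ge1$,

$$
\mathbb E'L(\widetilde{g_x};w)\le\sum_{t=s}^{s+a-1}R_t(f)+\kappa a+6cB(a).
$$

Under $\mathbb E'$, the choice $g_x$ is independent of $w$, and $w$ has the law of $Y_{1:a}$. The left side is therefore an average of the numbers $\mathbb EL(\widetilde g;Y_{1:a})$ over $g\in\mathcal G_a$, and one of them is no larger than the average. Convexity and stationarity give

$$
R(\overline g)\le\frac1a\sum_{j=0}^{a-1}R_j(\widetilde g)=\frac1a\,\mathbb EL(\widetilde g;Y_{1:a}),
$$

which proves the first claim. Averaging it over $s=0,a,2a,\dots$ proves (6). ∎

After this reduction, training error is informative again. Let $\widehat R_n(\overline g)$ be the average loss of $\overline g$ in forecasting $Y_a,\dots,Y_n$.

**Corollary 7.** *Let $m\ge a$ and $\mu$ be integers with $2\mu m=n-a+1$. With probability at least $1-\delta-2\mu\beta_{m-a+1}$, every $g\in\mathcal G_a$ satisfies*

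$$
|R(\overline g)-\widehat R_n(\overline g)|\le\varepsilon:=\sqrt{\frac{H(a)+\log(4/\delta)}{2\mu}} .
$$

*On this event, the rule $\overline g$ with the smallest training error has risk at most $2\varepsilon$ above the right side of (6).*

*Proof.* Divide the losses into $2\mu$ consecutive blocks of length $m$. The data used by successive odd blocks are separated by $m-a+1$ observations. Their joint law is therefore within $(\mu-1)\beta_{m-a+1}$ of the product law (Yu, 1994, Lemma 4.1). The same holds for the even blocks. Apply Hoeffding's inequality to the block averages, and take a union bound over both families and over $\mathcal G_a$. ∎

### 5.3 An oracle inequality

Corollary 7 uses the mixing coefficients and pays for blocking. Both drawbacks disappear if we aggregate the rules and bound the expected loss of the next forecast.

Put $N=\lfloor n/2\rfloor$. Take as experts all $\overline g$ with $g\in\mathcal G_a$ and $1\le a\le N$, with prior weights proportional to $a^{-2}e^{-H(a)}$. For $0\le j<N$, let $p_j$ be the exponential weights forecast of $Y_{n+1}$ obtained by scoring the experts on the last $j$ observations. Define

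$$
\widehat f(Y_{1:n})=\frac1N\sum_{j=0}^{N-1}p_j .
$$

This uses $\mathcal F$, $\nu$, $K$ and $\eta$, but not the mixing coefficients.

**Theorem 8.** *Under Assumptions A and B, for every $n\ge2$,*

$$
R_n(\widehat f)\le\inf_{f\in\mathcal F}R_\infty(f)+2\kappa+\min_{a\le N}\left\{\frac{6cB(a)}a+\frac{H(a)+\log(2a^2)}{\eta N}\right\}.
$$

*Proof.* Each expert needs at most $N-1$ earlier observations, so all the $p_j$ are well defined. Consider a single run of exponential weights that starts scoring at time $N$. By stationarity, $\mathbb E\ell(p_j,Y_{n+1})$ equals the expected loss of this run in round $j+1$. By convexity, $NR_n(\widehat f)$ is at most its expected total loss over $N$ rounds.

An expert from $\mathcal G_a$ has prior probability at least $e^{-H(a)}/(2a^2)$. Lemma 1 thus gives

$$
R_n(\widehat f)\le R(\overline g)+\kappa+\frac{H(a)+\log(2a^2)}{\eta N}.
$$

Now apply (6). ∎

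For squared error, this is (2), with $C$ depending only on $K$. In particular, the excess risk is asymptotically at most zero on every $\beta$-mixing process satisfying Assumption B, provided only that each $H(a)$ is finite. For a general convex loss, taking $\kappa=\eta/8$ and tuning $\eta$ gives the square root of the bound in (2). That tuning does use a bound on $B$.

## 6 Bounds in practice

We now bound the window entropy for common classes, under squared error. Let $\operatorname{Rec}(d,\lambda)$ be the collection of classes of the following form. Fix maps $\Phi$ and $\Gamma$ as in (1), with state space $[0,1]^d$, such that $\Gamma$ and every $\Phi(\cdot,y)$ are $\lambda$-Lipschitz in the maximum norm. The class consists of the forecasters obtained from all initial states.

**Proposition 9.** *With $C$ an absolute constant, the following hold.*

1. *If $\mathcal F\in\operatorname{Rec}(d,\lambda)$ and $\lambda\ge1$, then $H(a)\le d\log(1+2a\lambda^a)$.*
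2. *If the sections of $\mathcal F$, restricted to words of length less than $a$, have pseudo-dimension at most $V\ge1$, then $H(a)\le CVa\log(2K)$.*
3. *If $\mathcal F$ is a recursion with state in $\mathbb R^d$, whose update and forecast take at most $\tau$ arithmetic operations and comparisons, then $H(a)\le Cd\tau a^2\log(2K)$.*
4. *For the filters of all hidden Markov models with $k$ states and $q\ge2$ symbols, $H(a)\le CDa\log q$, where $D=k+k^2+kq$.*
5. *For all forecasters on $q\ge2$ symbols, $H(a)\le q^a\log(2a+1)$.*

The proof is in Appendix B. Part 1 covers recurrent networks with Lipschitz activations, bounded states and bounded weights, including chaotic ones. Part 3 covers threshold ARMA and bilinear recursions, with forecasts clipped to $[0,1]$, whether or not they are invertible. Part 4 needs no positivity or mixing condition on the candidate models.

Theorem 8 gives the following bounds on excess risk. The constants may depend on $K$, $\lambda$, $q$ and the constants in the mixing assumption.

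| Class | $\sum_k\beta_k<\infty$ | $\beta_k=O(k^{-r})$, $0<r<1$ |
|---|---|---|
| Lipschitz recursions | $\sqrt{d/n}$ | $(d/n)^{r/(1+r)}$ |
| Arithmetic recursions | $(d\tau/n)^{1/3}$ | $(d\tau/n)^{r/(2+r)}$ |
| Hidden Markov filters | $\sqrt{D/n}$ | $(D/n)^{r/(1+r)}$ |
| All forecasters, finite alphabet | $1/\log n$ | $(\log n)^{-r}$ |

For comparison, when $\lambda\le1$ and the coefficients are summable, the same theorem gives $d\log(n)/n$. The next section shows that the slower rate for unstable recursions is unavoidable. We do not claim that the two middle rows are optimal.

## 7 Properties of our results

### 7.1 How tight are the bounds?

Take $\mathcal Y=\{0,1\}^4$, with squared error for the last coordinate. Fix any sequence $1=b_0\ge b_1\ge\dots\ge0$, and put $B_b(a)=\sum_{k<a}b_k$. Let $\Pi_b$ contain all stationary processes on $\mathcal Y$ with $\beta_k\le b_k$ for every $k$. The minimax excess risk is

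$$
\mathcal E_n(\mathcal F)=\inf_{\widehat f}\ \sup_{\mathbb P\in\Pi_b}\left\{R_n(\widehat f)-\inf_{f\in\mathcal F}R_\infty(f)\right\},
$$

where the infimum is over all procedures, including those that know $b$.

**Theorem 10.** *Let $n\ge256$.*

1. *If $\lambda\ge10^4$ and $1\le d\le n/(8\log_2n)^2$, then*
$$
\sup_{\mathcal F\in\operatorname{Rec}(d,\lambda)}\mathcal E_n(\mathcal F)\asymp\min_{a\ge1}\left\{\frac{B_b(a)}a+\frac{da}n\right\},
$$
*with constants depending only on $\lambda$.*
2. *If $\mathcal F$ contains all forecasters, then, with absolute constants,*
$$
\mathcal E_n(\mathcal F)\asymp\frac{B_b(\lceil\log n\rceil)}{\log n}.
$$

*In both cases the forecaster of Theorem 8 attains the upper bound, simultaneously for all $b$.*

Part 1 is a worst-case statement over recursions. Its lower bound is already $\sqrt{d/n}$ for 1-dependent data. At the other extreme, $b_k\equiv1$ gives a constant, so stationarity alone permits no uniform rate.

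In part 2 the benchmark is the best possible forecast from the entire past. The result thus determines what can be learned about a finite-alphabet process from its mixing rate alone.

### 7.2 Can the assumptions be weakened?

**Proposition 11.** *The following hold under squared error, for every $n\ge48$.*

1. *There are a class in $\operatorname{Rec}(1,10^4)$ and a family of stationary 1-dependent processes, on an alphabet that grows with $n$, for which every procedure has worst-case excess risk at least $1/192$.*
2. *There is a family of stationary processes on a fixed finite alphabet, with maximal correlation at most $3^{-k}$ between $Y_{\le0}$ and $Y_{>k}$, for which every procedure has worst-case excess risk at least $1/12$ relative to the class of all forecasters.*

A growing alphabet can be embedded in $[0,1]$. Part 1 therefore shows that mixing alone is insufficient for real-valued data: some condition such as Assumption B is needed. Maximal correlation bounds the strong mixing coefficient, so part 2 shows that even exponential strong mixing cannot replace $\beta$-mixing.

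## 8 Conclusion

For discrete or noisy data, mixing of the process can replace forgetting by the forecaster. The cost of a window of length $a$ is of order $B(a)/a$, and what remains is a finite learning problem of size $H(a)$. Balancing these terms gives the minimax rate for Lipschitz recursions and for unrestricted forecasting, at every mixing rate.

Three questions remain. Our results do not cover unbounded losses, and our lower bounds concern squared error only. Finally, the procedure aggregates over a net of exponential size, and it would be useful to know for which nonlinear classes the same guarantee can be obtained efficiently.

## A Auxiliary results

**Lemma 12.** *Let $\mathbb P$ and $\mathbb P'$ be laws of $(x,w_{1:a})$ with the same marginal on $x$. Suppose their marginals on $(x,w_{k+1:a})$ are within $\beta_k$ in total variation for $0\le k<a$. For $0\le k\le a$, let $F_k$ be a bounded measurable function of $(x,w_{k+1:a})$. Then, for $c>0$,*

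$$
\mathbb E'\min_k(F_k+ck)\le\mathbb E\max_k(F_k-ck)+2c\sum_{k<a}\beta_k .
$$

*Proof.* Set $G_a=F_a$. Working backward, let $G_k$ be the point of $[G_{k+1}-c,\,G_{k+1}+c]$ nearest to $F_k$. Then

$$
\min(F_k,G_{k+1}+c)\le G_k\le\max(F_k,G_{k+1}-c).
$$

By induction,

$$
\min_k(F_k+ck)\le G_0\le\max_k(F_k-ck).
$$

The difference $G_k-G_{k+1}$ is a function of $(x,w_{k+1:a})$ with values in $[-c,c]$, so its two expectations differ by at most $2c\beta_k$. The two expectations of $G_a$ agree. Summing gives $\mathbb E'G_0\le\mathbb EG_0+2c\sum_{k<a}\beta_k$. ∎

### A family of hard processes

The following processes occasionally emit entries of a secret table. Each entry is masked by a parity, so that a short gap in the record destroys the dependence.

Fix $b$ as in Section 7.1, an even integer $a\ge12$, and a power of two $S$ such that

$$
\max\{a,\ nB_b(a)/a\}\le S\le2^{a/2}. \tag{11}
$$

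The table is $\theta\in\{0,1\}^S$, indexed modulo $S$. Let $\chi_t$ be Bernoulli with mean $\rho=1/(6a)$, and let $u_t,v_t,\zeta_t$ be fair bits, all mutually independent. Call $s$ a *marker* if $\chi_s=1$.

For each $s$, use $u_{s+1:s+a/2}$ to generate a uniform address $I_s$ modulo $S$. Use $u_{s+a/2+1:s+a}$ to generate a length $M_s\in\{1,\dots,a\}$ with

$$
\mathbb P(M_s\ge j)=2^{-a/2}\lfloor2^{a/2}b_{2j-2}\rfloor,\qquad1\le j\le a .
$$

The same two maps are used for all $s$. Since $2^{a/2}\ge4a$, rounding reduces the mean by at most $1/4$. Monotonicity of $b$ gives $B_b(a)/2\le\sum_{j\le a}b_{2j-2}\le B_b(a)$, so

$$
B_b(a)/4\le\mathbb EM_s\le B_b(a). \tag{12}
$$

Call time $t$ *check $j$ of episode $s$* if $s$ is the last marker strictly before $t$, $t=s+2a+1+j$, and $0\le j<M_s$. At such a time, set

$$
z_t=\theta_{I_s+j}+\sum_{i=1}^{2a}\binom{2a-i}{j}v_{s+i}\pmod 2. \tag{13}
$$

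At other times, set $z_t=\zeta_t$. The observed process is $Y_t=(\chi_t,u_t,v_t,z_t)$, and it is stationary. Call its law $\mathbb P_\theta$.

Let $f_\theta$ forecast (13) when the observed history identifies the next time as a check, and forecast $1/2$ otherwise. This forecaster needs only the last $3a$ observations.

**Lemma 13.** *Every $\mathbb P_\theta$ belongs to $\Pi_b$. For every procedure $\widehat f$, there is a $\theta$ such that, under $\mathbb P_\theta$,*

$$
R_n(\widehat f)-R_\infty(f_\theta)\ge\frac{B_b(a)}{250\,a}.
$$

*Proof.* We first check the mixing coefficients. Fix $k\ge1$. Build $Y'$ from the same variables after erasing all markers at times $\le0$. Then $Y'_{>k}$ is independent of $Y_{\le0}$.

Let $E$ be the event that some marker $s\in(-3a,0]$ has $2M_s-1>k$. By the definition of $M_s$,

$$
\mathbb P(E)\le3a\rho\,b_k=b_k/2 .
$$

Condition on all $\chi_t$, all $u_t$, and all variables at times $\le0$, and suppose $E$ does not occur. The sequences $Y_{>k}$ and $Y'_{>k}$ can differ only at checks of an episode $s\le0$. Suppose there is such a check, at time $t=s+2a+1+j>k$, and write $M=M_s$. Then $s>-3a$, so $k\ge2M-1$ and

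$$
s+2a\ge k-(M-1)\ge M .
$$

The bits $v_1,\dots,v_M$ therefore occur in the sums (13) for this episode. They lie in the omitted stretch $1,\dots,k$ and enter no other episode.

Up to order, their coefficients in the $M$ sums form the matrix $\big[\binom{x+i}{j}\big]_{0\le i,j<M}$, with $x=s+2a-M\ge0$. The identity $\binom{x+i}{j}=\sum_l\binom il\binom{x}{j-l}$ factors this matrix into two triangular matrices with unit diagonals. It is thus invertible modulo 2. The checks in question are consequently independent fair bits, independent of the rest of $Y_{>k}$, exactly as in $Y'$.

It follows that the laws of $(Y_{\le0},Y_{>k})$ and $(Y_{\le0},Y'_{>k})$ are within $\mathbb P(E)$ in total variation. So are their second marginals. Hence $\beta_k\le2\mathbb P(E)\le b_k$.

We now bound the risk. The probability that a given time is a check is

$$
p=\sum_{j=0}^{a-1}\rho(1-\rho)^{2a+j}\,\mathbb P(M_0>j)\in\left[\tfrac12\rho\,\mathbb EM_0,\ \rho\,\mathbb EM_0\right].
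$$

For $t\ge3a$, we have $R_t(f_\theta)=(1-p)/4$, and this is also $R_\infty(f_\theta)$.

Draw $\theta$ uniformly, and condition on all $\chi_t,u_t,v_t,\zeta_t$ with $t\le n$. Call time $n+1$ *fresh* if it is a check whose table entry was not used at times $1,\dots,n$. If $n+1$ is fresh, or is not a check, then $z_{n+1}$ is a fair bit independent of the observations. The excess risk of any procedure, averaged over $\theta$, is therefore at least $\mathbb P(n+1\text{ is fresh})/4$.

Given that $n+1$ is check $j$ of episode $s$, the address $I_s$ is uniform and independent of the checks at times $\le s$. The conditional expected number of those checks in $[1,n]$ is at most $np$. Earlier checks of episode $s$ use other entries, because $S\ge a$. By (11) and (12), the conditional probability of not being fresh is at most $np/S\le1/6$. The average excess risk is thus at least

$$
\frac14\cdot\frac56\,p\ge\frac14\cdot\frac56\cdot\frac{B_b(a)}{48a}\ge\frac{B_b(a)}{250a}. \qquad ∎
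$$

**Lemma 14.** *If $S\le da$, then all the forecasters $f_\theta$ belong to a single class in $\operatorname{Rec}(d,10^4)$.*

*Proof.* We first describe a symbolic state with layers $k=0,\dots,3a$. After time $t$, layer $k$ contains:

- row $k$ of the table, which is stored in rows $0,\dots,a-1$ of $d$ bits each, with unused positions set to zero;
- the record $(\chi_{t-k},u_{t-k})$, taken to be zero before time 1;
- a register $r_k\in\{0,1\}$;
- a schedule entry $e_k\in\{*,0,1\}$, referring to time $t+1+k$.

Initially all registers are zero and all schedule entries are $*$. The forecast is $e_0\oplus r_0$ if $e_0\ne*$, and $1/2$ otherwise.

On reading a symbol $(\chi,u,v,z)$, keep the table and push $(\chi,u)$ onto the record. If $\chi=1$, reset the registers and schedule to their initial values. If $\chi=0$, do the following, treating entries beyond the last layer as $0$ or $*$.

1. If $e_0=*$, update the registers simultaneously by $r_0\leftarrow r_0\oplus v$ and $r_k\leftarrow r_k\oplus r_{k-1}$ for $k\ge1$. Otherwise set $r_k\leftarrow r_{k+1}$.
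2. Set $e_k\leftarrow e_{k+1}$.
3. If the new record shows that the last marker was exactly $a$ steps ago, read its address $I$ and length $M$ from the record. Set $e_{a+j}\leftarrow\theta_{I+j}$ for $0\le j<M$.

By Pascal's rule, $2a$ steps after a marker the register $r_j$ contains the sum in (13). The scheduled entries then reach layer 0 in order, and the registers shift with them. This machine therefore computes $f_\theta$, and $\theta$ enters only through its initial state.

Each new layer $k$ depends only on the input symbol and on old layers $0,\dots,k+1$. For step 3, this holds because the step reads old layers below $a$ and writes layers $a$ and above. The forecast depends only on layer 0.

Encode the state in $[0,1]^d$ using base-96 expansions with even digits. The digit of weight $96^{-k-1}$ in coordinate $i$ stores bit $i$ of table row $k$. In coordinate 1, it also stores the record, register and schedule entry, for a total of $2\cdot4\cdot2\cdot3=48$ possibilities.

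Two states that first differ in layer $k$ are at distance between $96^{-k-1}$ and $96^{-k}$. On the encoded states, the update is therefore $96^2$-Lipschitz and the forecast is $96$-Lipschitz. Extend each coordinate to $[0,1]^d$ by McShane's extension theorem and clip to $[0,1]$. Both operations preserve these constants. ∎

## B Proofs of selected results

**Proof of Proposition 9.** Squared error is 2-Lipschitz in the forecast. Hence forecasts that agree to within $1/(2a)$ at every step satisfy (5).

*Part 1.* Initial states within $\epsilon$ produce forecasts within $\lambda^a\epsilon$ during the first $a$ steps. Use a grid with $\epsilon=1/(2a\lambda^a)$.

*Part 2.* Haussler (1995) shows that a $[0,1]$-valued class of pseudo-dimension $V$ has an $\epsilon$-cover in $L^1(Q)$ of size at most $e(V+1)(2e/\epsilon)^V$, for every distribution $Q$. Take $Q=a^{-1}\sum_{t<a}\nu^t$ and $\epsilon=K^{-a}/(2a)$.

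*Part 3.* Goldberg and Jerrum (1995) show that a class with $d$ real parameters, evaluated in $T$ arithmetic operations and comparisons, has VC dimension $O(dT)$. Here the parameter is the initial state and $T=O(\tau a)$. Apply part 2.

*Part 4.* On each word of length less than $a$, the forecast is a ratio of polynomials of degree at most $2a+1$ in the initial distribution and the model parameters. We use the forecast $1/2$ when the denominator vanishes. Every section has the same form, possibly with initial vector zero.

The signs of at most $(2a+2)q^a$ polynomials locate all these forecasts to within $1/(2a)$. By Warren's bound, $m$ polynomials of degree at most $\Delta$ in $D$ variables have at most $(8e\Delta m)^D$ sign patterns (see Goldberg and Jerrum, 1995). Choose one section for each pattern that occurs.

*Part 5.* There are at most $q^a$ words of length less than $a$. Round the forecast on each to a multiple of $1/(2a)$. ∎

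**Proof of Theorem 10.** Assumption B holds with $K=16$.

*Part 1.* The upper bound follows from Theorem 8 and Proposition 9, since $H(a)+\log(2a^2)=O(da\log\lambda)$. If the minimizing $a$ exceeds $n/2$, the bound is trivial because the loss is at most one.

For the lower bound, let $d'$ be the largest power of two not exceeding $d$. Let $a$ be the smallest power of two such that

$$
B_b(a)/a\le d'a/n,
$$

and put $S=d'a$. Since $1\le B_b(a)\le a$, we have $8\log_2n\le\sqrt{n/d}\le a<2n$. Thus $S\le2n^2\le2^{a/2}$, and (11) holds. Lemmas 13 and 14 give the lower bound $B_b(a)/(250a)$.

Put $a'=a/2$. By the minimality of $a$, we have $da'/n\le2B_b(a')/a'$. Hence

$$
\frac{B_b(a')}{a'}+\frac{da'}n\le\frac{3B_b(a')}{a'}\le\frac{6B_b(a)}a,
$$

which proves the claim.

*Part 2.* For the upper bound, use $a=\lfloor\frac18\log_2n\rfloor$ in Theorem 8. Proposition 9 gives $H(a)\le\sqrt n\log(2a+1)$, so the term $B_b(a)/a$ dominates up to a constant.

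For the lower bound, apply Lemma 13 with $a=2\lceil\log_2n\rceil$ and $S=2^{a/2}$. Because $B_b(a)$ is nondecreasing and $B_b(a)/a$ is nonincreasing, changing $a$ by a constant factor changes $B_b(a)/a$ by at most that factor. ∎

**Proof of Proposition 11.**

*Part 1.* Modify the construction in Appendix A. Let $a$ be the power of two in $(n/6,n/3]$, and take $S=a$ and $M_s=a/2$. Let each $v_t$ be a vector of $3a+1$ independent fair bits. Replace (13) by

$$
z_t=\theta_{I_s+j}+\sum_{s<i<t}v_{i,\,t-i}\pmod2 .
$$

Every check at a time $t\ge2$ from an episode $s\le0$ is now masked by its own bit $v_{1,t-1}$, which enters nothing else in $Y_{\le0}$ or $Y_{>1}$. The argument of Lemma 13, with no exceptional event, shows that the process is 1-dependent.

The probability of a check satisfies $1/24\le p\le1/12$, so $np/S\le1/2$. The risk calculation in Lemma 13 gives excess risk at least $p/8\ge1/192$. Lemma 14 applies with $d=1$ after replacing step 1 by $r_k\leftarrow r_{k+1}\oplus v_{k+1}$, where $v$ is the vector just read.

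*Part 2.* By Lubotzky et al. (1988), there is a fixed integer $D$ with the following property. For arbitrarily large $m$, there are permutations $\pi_1,\dots,\pi_D$ of $m$ points whose averaging operator has norm at most $1/3$ on mean-zero functions. Take $m\ge6n$.

Let $v_t$ be i.i.d. uniform on $\{1,\dots,D\}$, and let $h_t=\pi_{v_t}(h_{t-1})$ be the stationary walk. For a table $\theta\in\{0,1\}^m$, observe

$$
Y_t=(v_t,\theta(h_{t-1})),
$$

with the second coordinate as the target. The sequences $Y_{\le0}$ and $Y_{>k}$ are linked only through the $k$ steps from $h_0$ to $h_k$. Their maximal correlation is therefore at most $3^{-k}$.

A forecaster that knows $\theta$ can take a majority vote among the initial states consistent with the observations. Each error removes at least half of these states, so it makes at most $\log_2m$ errors in total. Its long-run risk is zero.

On the other hand, taking the trace of the $k$-step operator gives $\mathbb P(h_k=h_0)\le1/m+3^{-k}$. Therefore

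$$
\mathbb P\big(h_n\in\{h_0,\dots,h_{n-1}\}\big)\le\frac nm+\frac12\le\frac23 .
$$

If $\theta$ is drawn uniformly, then with probability at least $1/3$ the next target is an unseen fair bit. Every procedure has average risk at least $1/12$. ∎
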